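# A short proof of the Fathi–Indrei–Ledoux logarithmic Sobolev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fathi, Indrei and Ledoux found the sharp constant in the Gaussian logarithmic Sobolev inequality for centered measures with a given spectral gap. Their proof propagates the spectral gap along the Ornstein–Uhlenbeck flow, differentiates the Fisher information with the $\Gamma_2$ formula, and integrates a differential inequality. We replace these three steps by Bessel's inequality for the functions $1,z_1,\dots,z_n$ and one application of Cauchy–Schwarz. The proof covers every density with finite Fisher information.

## 1. The theorem and its known proofs

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$. For a probability measure $d\nu=f\,d\gamma$, put
$$
H(\nu)=\int f\log f\,d\gamma,\qquad I(\nu)=\int |u|^2\,d\nu,\qquad u=\frac{\nabla f}{f}.
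$$
Here $\nabla f$ is the weak gradient, $u=0$ on $\{f=0\}$, and $I(\nu)=\infty$ if $f\notin W^{1,1}_{\rm loc}$. Gross's inequality [G] states that $H\le \frac12 I$.

We say that $\nu$ satisfies the Poincaré inequality with constant $\lambda>0$ if
$$
\lambda\,\mathrm{Var}_\nu(h)\le\int|\nabla h|^2\,d\nu \tag{P}
$$
for all smooth bounded $h$ with bounded gradient.

**Theorem** (Fathi–Indrei–Ledoux [FIL, Theorem 1]). *If $d\nu=f\,d\gamma$ is a centered probability measure satisfying* (P), *then*
$$
H(\nu)\le\frac{c(\lambda)}2\,I(\nu),\qquad
c(\lambda)=\frac{1-\lambda+\lambda\log\lambda}{(1-\lambda)^2}<1,\qquad c(1)=\tfrac12 .
$$

As observed in [FIL], the constant is sharp. The measure $N(0,\lambda^{-1}\mathrm{Id})$ satisfies (P) and has $2H=n(\lambda^{-1}-1+\log\lambda)$ and $I=n(1-\lambda)^2/\lambda$. Sharpness at $\lambda=1$ follows by letting $\lambda\downarrow1$. The separate result of [FIL] on Talagrand's inequality is not treated here.

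### Previous proofs

Let $\nu_t$ be the Ornstein–Uhlenbeck evolution of $\nu$. By de Bruijn's formula, it suffices to bound $I(\nu_t)$. In [FIL] this takes three steps.

1. The Gaussian Poincaré inequality, in its local form, is used to show that $\nu_t$ satisfies (P) with an explicit constant $\lambda_t$.
2. The Fisher information is differentiated with the Bakry–Émery $\Gamma_2$ formula. This produces the Hessian of the logarithm of the evolving density.
3. Step 1 is applied to the gradient of that logarithm, and the resulting inequality $\frac d{dt}I(\nu_t)\le-2(1+\lambda_t)I(\nu_t)$ is integrated.

The regularity needed for these computations is left to an approximation argument.

Mikulincer [M, Section 3], working on Talagrand's inequality, obtains the corresponding differential inequality for the Föllmer process. His argument has the same three steps, with Itô calculus in place of $\Gamma_2$. These two versions are the simplest arguments I know of in the literature that yield the sharp constant. The related stability estimates of [LNP2], and the stochastic proofs of [ELS], also use the second derivative of the entropy.

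### What is new

The proof in Section 2 keeps de Bruijn's formula and removes all three steps. It applies (P) once, to $\nu$ itself. It uses no Poincaré inequality for $\gamma$ or $\nu_t$, no derivative of the Fisher information, no Hessian, and no Grönwall argument. Section 3 shows that the same proof gives a stronger inequality that needs neither centering nor a spectral gap.

The ingredients are known.

- Inequality (1) below is the reverse local Poincaré inequality [BGL, Section 4.7]. A version of its proof by Bessel's inequality appears in [LNP2, Section 2].
- Inequality (2) is equivalent to the maximal correlation bound of Klartag and Ordentlich [KO, Theorem 1.1].
- Bounding Fisher information through a projection or correlation inequality is an idea used for the central limit theorem by Johnson and Barron [JB] and Courtade [C]. A similar use of Cauchy–Schwarz proves the HSI inequality in [LNP1].

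The contribution is the observation that these ideas give the sharp theorem directly. Both (1) and (2) are proved below.

## 2. The proof

We may assume $I(\nu)<\infty$. Let $Z$ be a standard Gaussian vector, and set
$$
P_tg(x)=\mathbb E\,g\big(e^{-t}x+\sqrt{1-e^{-2t}}\,Z\big),\qquad
d\nu_t=P_tf\,d\gamma,\qquad u_t=\frac{\nabla P_tf}{P_tf}.
$$
We use three textbook facts [BGL, Section 2.7.1 and Proposition 5.2.2], all of which are also used in [FIL].

- **(A)** $P_t$ is symmetric with respect to $\gamma$, and $\nabla P_tf=e^{-t}P_t\nabla f$.
- **(B)** $\int u\,d\nu=\int x\,d\nu$, by Gaussian integration by parts.
- **(C)** $H(\nu)\le\int_0^\infty I(\nu_t)\,dt$. By de Bruijn's formula this is in fact an equality.

None of them involves (P). The appendix verifies them for nonsmooth $f$.

Fix $t>0$ and write $s=e^{2t}-1$.

**Bessel's inequality.** Let $g$ be a bounded Borel function. Then $P_tg$ is smooth. Fix $x$ and put $U=g(e^{-t}x+\sqrt{1-e^{-2t}}\,Z)$. We have $\mathbb E\,U=P_tg(x)$, and differentiating the Gaussian kernel gives $\mathbb E[Z_iU]=\sqrt s\,\partial_iP_tg(x)$. The variables $1,Z_1,\dots,Z_n$ are orthonormal, so
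$$
(P_tg)^2+s\,|\nabla P_tg|^2\le P_t(g^2). \tag{1}
$$
Integrate against $\nu$. The first term gives at least $\mathrm{Var}_\nu(P_tg)$. By (P), the second gives at least $\lambda s\,\mathrm{Var}_\nu(P_tg)$. By symmetry, the right side gives $\int g^2d\nu_t$. Thus
$$
(1+\lambda s)\,\mathrm{Var}_\nu(P_tg)\le\int |g|^2\,d\nu_t. \tag{2}
$$
The same holds for vector-valued $g$, with the variance summed over coordinates.

**Cauchy–Schwarz.** Take $g=u_t\mathbf 1_{\{|u_t|\le N\}}$ and let $J=\int|g|^2d\nu_t<\infty$. By (A),
$$
J=\int g\cdot\nabla P_tf\,d\gamma=e^{-t}\int P_tg\cdot u\,d\nu. \tag{3}
$$
Since $\nu$ is centered, (B) says that $u$ has mean zero, so the last integral is a covariance. By Cauchy–Schwarz and (2),
$$
J^2\le e^{-2t}\,I(\nu)\,\mathrm{Var}_\nu(P_tg)\le\frac{e^{-2t}\,I(\nu)}{1+\lambda s}\,J .
$$
Hence $J\le e^{-2t}I(\nu)/(1+\lambda s)$, and letting $N\to\infty$ gives
$$
I(\nu_t)\le\frac{e^{-2t}}{1+\lambda(e^{2t}-1)}\,I(\nu). \tag{4}
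$$
The theorem now follows from (C), because the substitution $r=e^{-2t}$ gives
$$
\int_0^\infty\frac{2e^{-2t}\,dt}{1+\lambda(e^{2t}-1)}
=\int_0^1\frac{r\,dr}{r+\lambda(1-r)}=c(\lambda). \tag{5}
$$
The last integrand is less than $1$ on $(0,1)$, so $c(\lambda)<1$. $\qquad\blacksquare$

**Remark.** Inequality (4) is exactly the decay estimate $I(\nu_t)\le e^{-4t}(\lambda_t/\lambda)I(\nu)$ of [FIL], so that intermediate result is recovered too. The proof also explains the sharpness. For $\nu=N(0,\lambda^{-1}\mathrm{Id})$, the fields $u$, $u_t$ and $P_tu_t$ are all multiples of $x$. With $g=u_t$, the Bessel, Poincaré and Cauchy–Schwarz inequalities are then all equalities.

## 3. A by-product: the inequality without a spectral gap

This section is not needed for the theorem. Since (P) was used only once, we can record what the proof gives without it.

Let $\nu$ have finite first moment and finite Fisher information. Consider the form $\int|\nabla h|^2d\nu$ on smooth bounded functions with bounded gradient. For a vector field $F\in C_c^\infty$, formula (6) of the appendix gives
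$$
\int\nabla h\cdot F\,d\nu=\int h\,\big((x-u)\cdot F-\operatorname{div}F\big)\,d\nu .
$$
The factor multiplying $h$ lies in $L^2(\nu)$. So the gradient has a densely defined adjoint, and the form is closable.

Let $A\ge0$ be the self-adjoint operator on $L^2(\nu)$ associated with its closure, acting on vector fields coordinatewise. Formula (5) defines $c$ as a decreasing function on $[0,\infty)$ with $c(0)=1$.

**Proposition.** *For every such $\nu$,*
$$
2H(\nu)\le\langle u,\,c(A)\,u\rangle_{L^2(\nu)} .
$$

*Proof.* Take $g$ and $J$ as in (3). Integrating (1) against $\nu$ gives $\|(1+sA)^{1/2}P_tg\|_{L^2(\nu)}^2\le J$. By (3) and Cauchy–Schwarz,
$$
J\le e^{-t}\sqrt J\;\|(1+sA)^{-1/2}u\|_{L^2(\nu)} .
$$
Letting $N\to\infty$, we obtain
$$
I(\nu_t)\le e^{-2t}\big\langle u,\,(1+(e^{2t}-1)A)^{-1}u\big\rangle_{L^2(\nu)} .
$$
Integrate in $t$, using (C), the spectral theorem and (5). $\qquad\blacksquare$

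Suppose that (P) holds and $\nu$ has barycenter $b$. Then $A$ vanishes on constants and $A\ge\lambda$ on their orthogonal complement. Since $\int u\,d\nu=b$, the proposition gives $2H(\nu)\le|b|^2+c(\lambda)\int|u-b|^2d\nu$. Equivalently,
$$
\tfrac12I(\nu)-H(\nu)\ge\frac{1-c(\lambda)}2\int|u-b|^2\,d\nu ,
$$
which is the non-centered statement [FIL, Corollary 2].

## Appendix. Facts (A)–(C) for nonsmooth densities

These facts are classical. We include proofs to show that no smoothness or positivity assumption is hidden in Section 2. Assume only that $\int|x|\,d\nu<\infty$ and $I(\nu)<\infty$.

Let $W$ be the space of $h\in W^{1,1}_{\rm loc}$ with $h$ and $|\nabla h|$ in $L^1(\gamma)$. The gradient of such a function vanishes almost everywhere on its zero set. Hence $\nabla f=uf$ and $\int|\nabla f|\,d\gamma\le\sqrt{I(\nu)}$, so $f\in W$.

**Proof of (A).** If $X\sim\gamma$ is independent of $Z$, the pair $(X,\,e^{-t}X+\sqrt{1-e^{-2t}}Z)$ is exchangeable. So $P_t$ is a contraction of $L^1(\gamma)$, and $\int g\,P_th\,d\gamma=\int h\,P_tg\,d\gamma$ for $h\in L^1(\gamma)$ and bounded $g$. In particular, $\nu_t$ is the law of $e^{-t}X+\sqrt{1-e^{-2t}}Z$ when $X\sim\nu$, and its first moment is bounded uniformly in $t$.

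The identity $\nabla P_th=e^{-t}P_t\nabla h$ is immediate for $h\in C_c^\infty$. These functions are dense in $W$, by cutoff and mollification. By contractivity, $P_t$ therefore maps $W$ into itself and the identity holds on $W$.

**Proof of (B).** Let $h\in W$ with $|x|h\in L^1(\gamma)$, and let $F$ be a smooth bounded vector field with bounded derivative. Then $e^{-|x|^2/2}hF$ belongs to $W^{1,1}(\mathbb R^n)$, so its divergence has integral zero. That is,
$$
\int F\cdot\nabla h\,d\gamma=\int(x\cdot F-\operatorname{div}F)\,h\,d\gamma. \tag{6}
$$
Taking $h=f$ and $F$ constant gives (B).

**Proof of (C).** We use the variational description of entropy, due to Gibbs and Donsker–Varadhan, so that only smooth test functions are differentiated.

Let $L=\Delta-x\cdot\nabla$ be the generator of $P_t$. For $\psi\in C_c^\infty$, put
$$
v_t=\log P_te^\psi,\qquad \Phi(t)=\int P_tv_t\,d\nu=\int v_t\,d\nu_t .
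$$
The function $v_t$ and each of its spatial derivatives are bounded uniformly in $t$. Moreover, $|\nabla v_t|\le Ce^{-t}$ and $\partial_tv_t=Lv_t+|\nabla v_t|^2$. Thus
$$
\partial_t(P_tv_t)=P_t\big(2Lv_t+|\nabla v_t|^2\big),
$$
which is $O(1+|x|)$ uniformly in $t$. We may therefore differentiate $\Phi$ under the integral sign. Applying (6) with $h=P_tf$ and $F=\nabla v_t$ gives
$$
-\Phi'(t)=\int\big(2u_t\cdot\nabla v_t-|\nabla v_t|^2\big)\,d\nu_t\le I(\nu_t).
$$
We have $\Phi(0)=\int\psi\,d\nu$. As $t\to\infty$, we have $|\Phi(t)-v_t(0)|\le Ce^{-t}\int|x|\,d\nu_t\to0$ and $v_t(0)\to\log\int e^\psi d\gamma$. Hence
$$
\int\psi\,d\nu-\log\int e^\psi\,d\gamma\le\int_0^\infty I(\nu_t)\,dt. \tag{7}
$$
Every bounded Borel function is an almost everywhere limit of a uniformly bounded sequence in $C_c^\infty$. So (7) holds for all bounded Borel $\psi$.

Apply it to $\psi_N=\max(-N,\min(\log f,N))$. Since $e^{\psi_N}\le1+f$ and $e^{\psi_N}\to f$, we get $\int e^{\psi_N}d\gamma\to1$. Also $\int\psi_N\,d\nu\to H(\nu)$, by monotone convergence for the positive and negative parts; the negative part has finite integral because $f\log f\ge-1/e$. This proves (C). $\qquad\blacksquare$
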